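\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{notation}[subsubsection]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\Conf}{Conf}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title[Dihedral Hurwitz spaces and the Fourier transform]{The stable homology of dihedral group Hurwitz spaces via the Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
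Landesman and Levy proved that each component of a Hurwitz space for the dihedral group of order $2\ell$ has the rational homology of configuration space in a linear range. We give a short proof, in which one finite Fourier transform replaces their chain-level argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an odd prime $\ell$. Write $G$ for the dihedral group of order $2\ell$ and $c\subset G$ for its class of reflections. The braid group $B_n$ acts on $c^n$, and the homotopy quotient $\Hur_n$ is the Hurwitz space of pointed $G$-covers of a disc with $n$ branch points, all with inertia in $c$. It is a finite cover of the space $\Conf_n$ of $n$-element subsets of the open disc. We give a new proof of the following theorem of Landesman and Levy \cite[Theorem 1.0.1]{LL24a}.

\begin{theorem}\label{theorem:main}
There exist $I$ and $J$, depending only on $\ell$, such that
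\[
H_i(Z;\Q)\longrightarrow H_i(\Conf_n;\Q)
\]
is an isomorphism for every $i\geq 0$, every $n>Ii+J$, and every connected component $Z$ of $\Hur_n$.
\end{theorem}

The proof is completed in \S\ref{subsection:proof}. It starts from two older results, both of which \cite{LL24a} also takes as input. One is the stability theorem of Ellenberg, Venkatesh, and Westerland \cite{EVW16}. The other is the rational homology of the group completion of $\coprod_n \Hur_n$ \cite{RW20}. The new step is Proposition \ref{proposition:fourier}.

\begin{remark}
The proof in \cite{LL24a} passes from these inputs to the theorem by constructing a nullhomotopy of a two-sided Koszul complex and then normalizing Fox--Neuwirth cocycles through a long induction. This occupies \S3 and \S4 of that paper. Proposition \ref{proposition:fourier} takes the place of both sections, and we also do not need to classify the components of $\Hur_n$.

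Landesman and Levy prove more general theorems by means of higher algebra in \cite{LL24b,LL25}, and Ma \cite{Ma26} has since sharpened the stable range. We use no result of these papers or of \cite{LL24a}. Our argument depends on the braid action on $c^n$ being linear, so it does not recover the theorems for general groups.
\end{remark}

\subsection{Proof outline}

The maps in Theorem \ref{theorem:main} are surjective. Let $M_n$ be the direct sum of their kernels. Each $g\in c$ gives an operator $[g]$ which adds a branch point with monodromy $g$. The stability theorem says that a \emph{sum} $\sum_g [g]^{2D}$ is injective on $M_n$ in a linear range. The group completion says that each class in $M_n$ is killed by some \emph{product} of the $[g]^2$. Together they force a class to vanish if all the $[g]^2$ agree on it. They do not exclude a class which survives every power of one $[g]$ and is killed by the others, and excluding such classes is the main difficulty in \cite{LL24a}.

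Let $\tau$ be conjugation by a nontrivial rotation. The $[g]^2$ agree wherever $\tau$ acts trivially. For even $n$, the full twist shows that $\tau$ does act trivially on the homology of components with nontrivial boundary monodromy. Hence these components contribute nothing to $M_n$. Equivalently, the operator $\mu$ which multiplies by a faithful character of the boundary monodromy is the identity on $M_n$.

Our observation is that $\tau$ and $\mu$ are conjugate. For even $n$, the set $c^n$ is a symplectic vector space over $\F_\ell$, and its Fourier transform commutes with $B_n$ and carries $\tau$ to $\mu$. So $\tau$ is the identity on all of $M_n$, and $M_n$ vanishes.

\subsection{Outline of paper}

Section \ref{section:notation} fixes notation and states the two inputs. Section \ref{section:fourier} constructs the Fourier transform, and \S\ref{section:stable} deduces Theorem \ref{theorem:main}. Appendix \ref{section:completion} derives the second input, in the form we use, from the literature.

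\subsection{Attributions}

The case of nontrivial rotational boundary monodromy is due to Bianchi and Miller \cite[Theorem C and Corollary C$'$]{BM23}. According to \cite[\S5]{LL24a}, it was also known to Ellenberg, Venkatesh, and Westerland. Our Lemmas \ref{lemma:criterion} and \ref{lemma:twist} are a version of that argument. The symplectic nature of the braid action is classical, as it is the Burau representation at $t=-1$; see \cite{AC79}. The symmetry exchanging $\tau$ and $\mu$ is a form of the electric--magnetic duality known for quantum doubles of finite groups; see \cite{BSW10} for $S_3$ and \cite{HW20} for its description as a Fourier transform. We know of no earlier application of it to the homology of Hurwitz spaces.

\section{Notation for Hurwitz spaces}\label{section:notation}

Theorem \ref{theorem:main} can be checked after tensoring with $\C$, so homology has complex coefficients unless we say otherwise. We fix a homological degree $i\geq 0$.

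\begin{notation}\label{notation:coordinates}
View $G$ as the group of maps $t\mapsto \pm t+a$ of $\F_\ell$. Identify $y\in\F_\ell$ with the reflection $g_y\colon t\mapsto 2y-t$, so that $c^n=\F_\ell^n$. The generator $\sigma_j$ of $B_n$ replaces the entries $(g,h)$ in positions $j,j+1$ by $(h,h^{-1}gh)$. Since $g_{y'}^{-1}g_yg_{y'}=g_{2y'-y}$, this action is linear:
\begin{equation}\label{equation:action}
\sigma_jx=x+(x_{j+1}-x_j)\alpha_j,\qquad \alpha_j:=e_j+e_{j+1},
\end{equation}
where $e_1,\dots,e_n$ is the standard basis. Put $\one:=(1,\dots,1)$. For even $n$, the \emph{boundary monodromy} $g_{x_1}\cdots g_{x_n}$ of $x$ is translation by $2b(x)$, where
\[
b(x):=x_1-x_2+x_3-\cdots-x_n.
\]
The vector $\one$ and the function $b$ are $B_n$-invariant.
\end{notation}

\begin{notation}\label{notation:kernel}
Let $V_n$ be the permutation representation of $B_n$ with basis $\{\delta_x : x\in\F_\ell^n\}$, so that $H_i(\Hur_n)=H_i(B_n;V_n)$. Let $W_n\subset V_n$ be the span of all $\beta v-v$ with $\beta\in B_n$ and $v\in V_n$, and set
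\[
M_n:=H_i(B_n;W_n).
\]
Every $B_n$-equivariant endomorphism of $V_n$ preserves $W_n$, and so acts on $M_n$.

If $Z$ is the component given by an orbit $O\subset \F_\ell^n$, the map $H_i(Z)\to H_i(\Conf_n)$ is induced by the augmentation $\C[O]\to\C$. The augmentation is equivariantly split, with kernel $W_n\cap\C[O]$. Hence the map on homology is surjective, and
\begin{equation}\label{equation:kernel}
M_n=\bigoplus_Z\ker\bigl(H_i(Z)\to H_i(\Conf_n)\bigr)\subset H_i(\Hur_n).
\end{equation}
Thus Theorem \ref{theorem:main} says that $M_n=0$ for $n>Ii+J$.
\end{notation}

\begin{notation}\label{notation:operators}
Fix a nontrivial character $\psi\colon\F_\ell\to\C^\times$. Define $B_n$-equivariant automorphisms of $V_n$, the second only for even $n$, by
\[
\tau\delta_x:=\delta_{x+\one},\qquad \mu\delta_x:=\psi(b(x))\,\delta_x.
\]
For even $n$ we have $M_n=\bigoplus_{a\in\F_\ell}M_n^a$, where $M_n^a$ is the $\psi(a)$-eigenspace of $\mu$. This is the part of $M_n$ supported on the components where $b=a$.
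\end{notation}

\begin{notation}\label{notation:stabilization}
Concatenation makes $\bigoplus_n H_*(\Hur_n)$ a ring. For $y\in\F_\ell$, let $[y]\in H_0(\Hur_1)$ be the corresponding class. Right multiplication by $[y]$ is induced by $B_n\subset B_{n+1}$ and $\delta_x\mapsto\delta_{(x,y)}$. It follows that $[y]$ maps $M_n$ to $M_{n+1}$, that $[y]^2$ maps $M_n^a$ to $M_{n+2}^a$, and that
\begin{equation}\label{equation:tau}
\tau(m[y])=(\tau m)[y+1].
\end{equation}
The classes $[y]^2$ are central. Indeed, the braid carrying the last two strands past the first $n$ conjugates $B_n\times 1$ to $1\times B_n$, and it sends $(x,y,y)$ to $(y,y,x)$ because $g_y^2=1$.
\end{notation}

We can now state the two inputs.

\begin{theorem}[{\cite[Theorem 6.1]{EVW16}}]\label{theorem:evw}
There are positive integers $I,J,D$, depending only on $\ell$, such that multiplication by $U:=\sum_{y\in\F_\ell}[y]^{2D}$ is an isomorphism $H_i(\Hur_n)\to H_i(\Hur_{n+2D})$ whenever $n>Ii+J$.
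\end{theorem}

The cited theorem assumes that $c$ generates $G$ and meets each subgroup in at most one conjugacy class of that subgroup. This holds here, since a proper subgroup of $G$ contains at most one reflection. We will prove Theorem \ref{theorem:main} with these same constants $I$ and $J$.

\begin{proposition}[{cf.\ \cite[\S5.1 and Corollary 5.4]{RW20}}]\label{proposition:completion}
For every $m\in M_n$ there are $y_1,\dots,y_r\in\F_\ell$ with $m[y_1]^2\cdots[y_r]^2=0$.
\end{proposition}

This restates the known rational homology of the group completion. Details are in Appendix \ref{section:completion}.

\section{The Fourier transform}\label{section:fourier}

In this section $n\geq 2$ is even. The main result is Proposition \ref{proposition:fourier}, which holds in every homological degree and needs no stability. We first write down the invariant symplectic form.

\begin{lemma}\label{lemma:form}
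The alternating form
\[
\omega(x,z):=\sum_{j<k}(-1)^{j+k}(x_jz_k-x_kz_j)
\]
on $\F_\ell^n$ is $B_n$-invariant and nondegenerate, and $\omega(\one,z)=b(z)$ for all $z$.
\end{lemma}

\begin{proof}
For $k\notin\{j,j+1\}$, the values $\omega(e_j,e_k)$ and $\omega(e_{j+1},e_k)$ are opposite. Also $\omega(e_j,e_{j+1})=-1$. Therefore
\begin{equation}\label{equation:pairing}
\omega(\alpha_j,z)=z_j-z_{j+1}.
\end{equation}
By \eqref{equation:action}, $\sigma_j$ is the transvection $x\mapsto x-\omega(\alpha_j,x)\alpha_j$, which preserves $\omega$. Since $\one=\alpha_1+\alpha_3+\cdots+\alpha_{n-1}$, summing \eqref{equation:pairing} over odd $j$ gives $\omega(\one,z)=b(z)$. Finally, if $z$ lies in the radical of $\omega$, then \eqref{equation:pairing} gives $z=t\one$ for some $t\in\F_\ell$, and $0=\omega(z,e_1)=t\,b(e_1)=t$.
\end{proof}

\begin{proposition}\label{proposition:fourier}
For even $n$, the automorphisms $\tau$ and $\mu$ of $M_n$ are conjugate.
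\end{proposition}

\begin{proof}
Define $F\colon V_n\to V_n$ by
\[
F\delta_x:=\sum_{z\in\F_\ell^n}\psi(\omega(x,z))\,\delta_z.
\]
Since $\omega$ is invariant, $F$ commutes with $B_n$. Since $\omega$ is alternating and nondegenerate, orthogonality of characters gives $F^2=\ell^n$. So $F$ induces an automorphism of $M_n$. By the last assertion of Lemma \ref{lemma:form},
\[
F\tau\delta_x=\sum_z\psi(\omega(x,z))\,\psi(b(z))\,\delta_z=\mu F\delta_x.
\]
Hence $F\tau F^{-1}=\mu$ on $V_n$, and therefore on $M_n$.
\end{proof}

\begin{example}
Take $n=2$. The $B_2$-orbits are the $\ell$ points $(y,y)$, which describe disconnected covers, and the $\ell-1$ lines $b=a$ with $a\neq0$, which describe connected ones. We have
\[
F\Bigl(\sum_{y}\psi(-ay)\,\delta_{(y,y)}\Bigr)=\ell\sum_{b(z)=a}\delta_z .
\]
So $F$ mixes the components of $\Hur_n$, and it trades disconnected covers for connected ones. This is why we treat all components together.
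\end{example}

\section{Computing the stable homology}\label{section:stable}

In this section we prove Theorem \ref{theorem:main}. We first turn the two inputs into a vanishing criterion, and then check the criterion when the boundary monodromy is a nontrivial rotation. The Fourier transform handles the remaining even case.

\subsection{Classes fixed by conjugation}

\begin{lemma}\label{lemma:criterion}
Let $n>Ii+J$ and $m\in M_n$. If $\tau$ fixes both $m$ and $m[0]^2$, then $m=0$.
\end{lemma}

\begin{proof}
By \eqref{equation:tau}, $m[y]^2=\tau^y(m[0]^2)=m[0]^2$ for every $y\in\F_\ell$. The classes $[y]^2$ commute with one another, so we may replace factors one at a time to get
\[
m[y_1]^2\cdots[y_r]^2=m[0]^{2r}\qquad\text{for all }y_1,\dots,y_r.
\]
By Proposition \ref{proposition:completion}, $m[0]^{2r}=0$ for some $r$. The displayed identity then gives $mU^r=\ell^r\,m[0]^{2Dr}=0$. Hence $m=0$ by Theorem \ref{theorem:evw}.
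\end{proof}

\begin{lemma}\label{lemma:twist}
If $n\geq2$ is even and $a\neq0$, then $\tau$ is the identity on $M_n^a$.
\end{lemma}

\begin{proof}
The braid $\rho:=\sigma_{n-1}\cdots\sigma_1$ sends $(h_1,\dots,h_n)\in c^n$ to $(h_2,\dots,h_n,\gamma^{-1}h_1\gamma)$, where $\gamma=h_1\cdots h_n$ is the boundary monodromy. So the full twist $\rho^n$ conjugates every entry by $\gamma$. In coordinates,
\[
\rho^nx=x-2b(x)\one,
\]
so $\rho^n$ acts as $\tau^{-2a}$ on the summand of $W_n$ where $b=a$. The full twist is central in $B_n$, and a central element acts trivially on group homology \cite[III.8.1]{Bro82}. Thus $\tau^{-2a}$ is the identity on $M_n^a$. Since $\tau^\ell=1$ and $-2a$ is a unit in $\F_\ell$, so is $\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:main}}\label{subsection:proof}

By \eqref{equation:kernel}, we must show that $M_n=0$ for $n>Ii+J$.

Suppose first that $n>Ii+J$ is even. If $a\neq0$ and $m\in M_n^a$, then $m[0]^2\in M_{n+2}^a$. Lemma \ref{lemma:twist} shows that $\tau$ fixes both classes, so $m=0$ by Lemma \ref{lemma:criterion}. Hence $M_n=M_n^0$, which means that $\mu$ is the identity on $M_n$. By Proposition \ref{proposition:fourier}, $\tau$ is the identity on $M_n$. The same reasoning applies to $M_{n+2}$. Now every $m\in M_n$ satisfies the hypothesis of Lemma \ref{lemma:criterion}, and so $M_n=0$.

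Suppose next that $n>Ii+J$ is odd, and let $m\in M_n$. Each $m[y]$ lies in $M_{n+1}=0$. Hence $mU=0$, and $m=0$ by Theorem \ref{theorem:evw}. \qed

\appendix

\section{The group completion}\label{section:completion}

Nothing in this appendix is new. Proposition \ref{proposition:completion} follows from \cite[Corollary 5.4]{RW20}; see also \cite[\S6.5]{Bia21} and \cite[Theorem 6.0.6]{LL25}, and compare \cite[Lemma 4.1]{Aum26}. That corollary is obtained by looping a rational homology equivalence whose source is not nilpotent. This step needs justification, so we include it.

Regard $\Hur:=\coprod_n\Hur_n$ and $\Conf:=\coprod_n\Conf_n$ as topological monoids, as in \cite{RW20}. We quote three facts.
\begin{enumerate}
\item The map $H_*(\Hur)\to H_*(\Omega B\Hur)$ is the localization at $\pi_0\Hur$. This is the group completion theorem \cite[\S5.1]{RW20}.
\item The map $B\Hur\to B\Conf$ is equivalent to the map $X\to Y$ from the rack space of $c$ to the rack space of a one-element rack \cite[\S5.2]{RW20}.
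\item The rack space of a finite rack with one orbit has one-dimensional rational homology in every degree \cite[\S4]{EG03}. This applies to $X$ and $Y$.
\end{enumerate}
The rack space $X$ is a cube complex with set of $p$-cubes $c^p$. Its fundamental group $\Gamma$ has generators $\tilde h$ for $h\in c$, and relations $\tilde h^{-1}\tilde g\tilde h=\widetilde{g^h}$, where $g^h:=h^{-1}gh$. The universal cover $\widetilde X$ has $p$-cubes $(\gamma;h_1,\dots,h_p)\in\Gamma\times c^p$ and boundary map $\partial=\sum_j(-1)^j(d_j^0-d_j^1)$. Here $d_j^0$ deletes $h_j$, and
\[
d_j^1(\gamma;h_1,\dots,h_p)=(\gamma\tilde h_j;\,h_1^{h_j},\dots,h_{j-1}^{h_j},h_{j+1},\dots,h_p).
\]
Deck transformations multiply $\gamma$ on the left. The chain homotopy in the next proof is standard in the theory of racks; compare \cite{FRS07,Cla11}.

\begin{lemma}\label{lemma:loops}
The map $\Omega X\to\Omega Y$ restricts to a rational homology equivalence from each component of $\Omega X$ to a component of $\Omega Y$.
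\end{lemma}

\begin{proof}
The group $\Gamma$ acts on $c$ through the natural map $\Gamma\to G$, and $\gamma^{-1}\tilde h\gamma=\widetilde{h^\gamma}$. For $h\in c$, put
\[
s(\gamma;h_1,\dots,h_p):=(\gamma;h^\gamma,h_1,\dots,h_p).
\]
Then $d_1^0s$ is the identity, $d_1^1s$ is the deck transformation $\tilde h$, and $d_{j+1}^\epsilon s=sd_j^\epsilon$ for $j\geq1$ and $\epsilon\in\{0,1\}$. So $\partial s+s\partial=\tilde h-1$, and $\Gamma$ acts trivially on $H_*(\widetilde X;\Q)$.

The kernel of $\Gamma\to G$ is central and has finite index, so $[\Gamma,\Gamma]$ is finite by Schur's theorem. The abelianization of $\Gamma$ is $\Z$, because $c$ is a single conjugacy class. Hence $\Gamma$ has the rational homology of a circle, and the spectral sequence of the covering $\widetilde X\to X$ gives
\[
\dim H_p(X;\Q)=\dim H_p(\widetilde X;\Q)+\dim H_{p-1}(\widetilde X;\Q).
\]
The same argument applies to $Y$. By (3), $\widetilde X$ and $\widetilde Y$ have the same finite Betti numbers.

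Any element of $c$ is a one-element subrack, and so gives a section of $X\to Y$. Therefore $\widetilde X\to\widetilde Y$ is surjective on rational homology, and hence bijective. These spaces are simply connected, so $\Omega\widetilde X\to\Omega\widetilde Y$ is also a rational homology equivalence. Up to homotopy equivalence, this is the restriction of $\Omega X\to\Omega Y$ to any component.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:completion}]
By \eqref{equation:kernel}, $m$ is a sum of classes, each supported on one component $Z$ and mapping to zero in $H_i(\Conf_n)$. By (2) and Lemma \ref{lemma:loops}, each of these maps to zero in $H_i(\Omega B\Hur)$, and hence so does $m$. The monoid $\pi_0\Hur$ is generated by the $[y]$, so the localization in (1) is the localization at the central elements $[y]^2$. Its kernel consists of the classes killed by a product of these elements.
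\end{proof}

\end{document}
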